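# Rayleigh–Schrödinger bounds for randomly perturbed eigenvectors without a gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved that the leading eigenvector of a randomly perturbed Hermitian matrix satisfies $|\langle\tilde u_1,u_j\rangle|\lesssim\sqrt{\log n}/(\lambda_1-\lambda_j)$, under a condition on all the spectral gaps. We show that when the off-diagonal noise variances are equal, no condition on the spectrum is needed, and $(\lambda_1-\lambda_j)|\langle\tilde u_1,u_j\rangle|$ is subgaussian with a dimension-free constant. For this noise we also bound the remainder in the first-order formula, find the exact threshold for a nonvanishing overlap with $u_1$, and treat all eigenvectors. For Zhong's full model, with arbitrary variances, we prove the subgaussian bound under a weaker gap condition that is optimal up to a constant.

## 1. Setting and previous results

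Let $A=\sum_{j=1}^n\lambda_ju_ju_j^*$ be Hermitian, with $\lambda_1\ge\dots\ge\lambda_n$ and $n\ge2$. Let $E$ be a random Hermitian matrix. In the basis $(u_j)$, the matrix $A+E$ becomes
$$H=\operatorname{diag}(\lambda_1,\dots,\lambda_n)+W,\qquad W_{jk}=u_j^*Eu_k .$$
Let $\mu=\lambda_{\max}(H)$, and let $v$ be any measurable choice of unit eigenvector for $\mu$ with $v_1=\cos\theta\ge0$. Thus $v_j$ is the overlap of the perturbed leading eigenvector with $u_j$. With $1/0=\infty$, put
$$\Delta_j=\lambda_1-\lambda_j,\qquad \delta=\Delta_2,\qquad S=\sum_{j\ge2}\Delta_j^{-1},\qquad \sigma^2=\sum_{j\ge2}\Delta_j^{-2}.$$

We consider two noise models.

* **(I)** The real and imaginary parts of the $W_{jk}$, $j\le k$, are independent and centered, with $\psi_2$-norm at most $K$. For $K=1$ this is Zhong's model.
* **(W)** Condition (I) holds, and $\mathbb E|W_{jk}|^2=1$ for $j\neq k$.

GUE noise satisfies (W) for every $A$, and GOE noise does so for every real $A$. For other noise, independence is assumed in the eigenbasis of $A$, as in the source. Constants $C,c>0$ depend only on $K$.

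**The source theorem** (Zhong, 2017). Assume (I) with $K=1$, and let $d=(\Delta_j^{-1})_{j\ge2}$. Suppose that, for a small constant $c_0$,
$$\sqrt{p\log n}\;n^{1/p}\|d\|_{p/(p-2)}\le c_0\ \text{ for some }p\ge2,\qquad\text{or}\qquad \|d\|_1\log n\le c_0. \tag{Z}$$
Then $\max_j\Delta_j|v_j|\le C\sqrt{\log n}$ with probability $1-O(1/n)$. Zhong leaves open whether the logarithm can be removed for fixed $j$, and what the optimal spectral condition is.

**Other work.** These are the strongest related results I know. I recall them from memory, and the proofs do not use them.

* *Low rank.* Vu (2011), O'Rourke–Vu–Wang (2018, 2024) and K. Wang (2024) improve the Davis–Kahan theorem. For rank $r$ and Gaussian noise, the best bounds have the form $\sin\theta\lesssim \mathrm{poly}(r,\log n)/\delta+\sqrt n/\lambda_1$. Li–Cai–Poor–Chen treat linear forms of eigenvectors. Tran–Vu relax low rank, but pay for the number of eigenvalues near $\lambda_1$.
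* *Relative perturbation theory.* Wahl (2019) and Jirak–Wahl (2020, 2023) give bounds and expansions when a gap-weighted size of $E$ is small. Under (W), smallness of the gap-weighted operator norm requires $S\lesssim\delta$.
* *Deformed Wigner matrices.* Benaych-Georges–Nadakuditi (2011) and Capitaine (2013) find limiting outlier overlaps when there is a limiting spectral distribution and the spikes are separated on the scale $\sqrt n$. Local laws and eigenvector results (Lee–Schnelli, Knowles–Yin, Landon–Yau, Benigni) give overlap profiles under regularity assumptions on $A$, asymptotically or with losses growing in $n$.
* *Intrinsic freeness.* Bandeira–Boedihardjo–van Handel (2023) and Bandeira–Cipolloni–Schröder–van Handel (2024) allow arbitrary $A$. In our normalization they resolve the spectrum to accuracy $n^{1/4}\operatorname{polylog}n$.

## 2. New results

**Theorem 1 (no gap condition).** Assume (W), and let $A$ be arbitrary. For every $j\ge2$ and $t\ge1$:

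(a) $\mathbb P(\Delta_j|v_j|>Ct)\le Ce^{-t^2}$.

(b) $\mathbb P(|\Delta_jv_j-W_{j1}|>C\sigma t^2)\le Ce^{-t^2}$.

(c) $\mathbb P(\sin\theta>C\sigma t)\le Ce^{-t^2}$, and
$$c\min(1,\sigma^2)\le\mathbb E\sin^2\theta\le C\min(1,\sigma^2).$$

Part (b) is the first-order Rayleigh–Schrödinger formula with a dimension-free remainder. Letting $\sigma\to0$ with Gaussian noise shows that (a) is optimal up to constants.

**Theorem 2 (arbitrary variances).**

(a) Assume (I). Suppose that for some $1\le r<n$,
$$S_r:=\sum_{k>r}\Delta_k^{-1}\le c\,\Delta_{r+1}.$$
Then for every $j>r$ and $t\ge1$,
$$\mathbb P\big(\Delta_j|v_j|>C(\sqrt r+t)\big)\le Ce^{-t^2}.$$
In particular, if $S\le c\delta$, the bound of Theorem 1(a) holds for all $j\ge2$.

(b) For every spectrum with $\delta>0$ and $S>\delta+1/\delta$, there is noise satisfying (I) with $K=1$ for which, surely, $v_1=0$ and $|v_2|\ge1/\sqrt3$.

**Theorem 3 (exact threshold).** Take any sequence of pairs $(A,W)$ satisfying (W) with a fixed $K$, such that $\delta\to\infty$. Then
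$$v_1^2-(1-\sigma^2)_+\longrightarrow0\quad\text{in probability}.$$

This formula is known in the classical outlier regimes. Here there is no assumption on the rank, norm or spectral distribution of $A$, and $\delta$ may diverge arbitrarily slowly.

**Theorem 4 (all eigenvectors).** Assume (W), and let $A$ be arbitrary. With probability at least $1-C/n$, every unit eigenvector $\psi$ of $H$ satisfies
$$|\lambda_k-\lambda_j|\min(|\psi_j|,|\psi_k|)\le C\sqrt{\log n}\qquad\text{for all }j,k.$$
In particular, if $k$ maximizes $|\psi_k|$, then $|\psi_j|\le C\sqrt{\log n}/|\lambda_k-\lambda_j|$ for all $j$. On the same event, for every $k$ with $\sum_{j\ne k}(\lambda_k-\lambda_j)^{-2}\le c/\log n$, some unit eigenvector has $|\psi_k|^2>1/2$.

### Comparison

A union bound in Theorem 1(a), or in Theorem 2(a) with $r=1$, gives with probability at least $1-Ce^{-t^2}$
$$|v_j|\le \frac{C(t+\sqrt{\log j})}{\lambda_1-\lambda_j}\qquad\text{for all }j\ge2 .$$
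Zhong's conclusion is the case $t\asymp\sqrt{\log n}$.

By Hölder's inequality, $S/\delta\le(n^{1/p}\|d\|_{p/(p-2)})^2$ and $S/\delta\le\|d\|_1^2$. So (Z) implies $S/\delta\lesssim c_0^2/\log n$. Theorem 2 therefore contains the source theorem and answers both of its questions. The gain can be polynomial in $n$, as the following examples show. In both, $L$ is a large constant.

* Let $\lfloor\sqrt n\rfloor$ gaps equal $Ln^{1/4}$ and the rest equal $Ln^{3/4}$. Then $S/\delta\le2/L^2$, while (Z) fails by a factor of order at least $n^{1/4}/L$ for every $p$.
* Let $\Delta_j=L\sqrt j\log j$. Then $\delta$ is bounded, $S/\delta\asymp\sqrt n/(L^2\log n)$, and $n^{1-o(1)}$ eigenvalues lie within $\sqrt n$ of $\lambda_1$. None of the results recalled above gives a nontrivial bound. Under (W), Theorem 1 gives $\mathbb E\sin^2\theta\asymp L^{-2}$ uniformly in $n$.

Zhong's example for the near-necessity of (Z) has a zero first noise row, so it does not contradict Theorem 1.

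**Method.** Combining Schur complements with concentration of quadratic forms is standard in local laws (Erdős–Schlein–Yau). Here we subtract two Schur identities, so that the trace of the resolvent cancels and never has to be estimated. We then use the coordinate $v_j$ itself to control the remaining fluctuation.

## 3. Tools

Given $t\ge1$, call an event *likely* if its probability is at least $1-Ce^{-t^2}$. The intersection of a bounded number of likely events is likely. We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm.

### Quadratic forms

Let $x,y$ be independent random vectors whose coordinates have independent, centered real and imaginary parts of $\psi_2$-norm at most $K$. Let $Q(M)$ denote either $x^*Mx-\mathbb E\,x^*Mx$ or $y^*Mx$. The Hanson–Wright inequality (Rudelson–Vershynin, *Electron. Commun. Probab.*, 2013, Theorem 1.1), applied to real and imaginary parts, gives for deterministic $M$
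$$\mathbb P\big(|Q(M)|>C(t\|M\|_F+t^2\|M\|)\big)\le4e^{-t^2}. \tag{1}$$

In the next two lemmas, $B$ is a deterministic Hermitian matrix, $z$ is real, and $R(z)=(z-B)^{-1}$.

**Lemma 1.** Let $z_0>\lambda_{\max}(B)$, $p\in\{1,2\}$ and $M(z)=R(z)^p$. It is likely that
$$\sup_{z\ge z_0}|Q(M(z))|\le C\big(t\|M(z_0)\|_F+t^2\|M(z_0)\|\big).$$

*Proof.* Put $a=\|M(z_0)\|_F$, $b=\|M(z_0)\|$ and $M(\infty)=0$. For $z_0\le z\le z'\le\infty$, diagonalizing $B$ gives
$$\|M(z)-M(z')\|_F^2\le\|M(z)\|_F^2-\|M(z')\|_F^2,$$
$$\|M(z)-M(z')\|=\|M(z)\|-\|M(z')\|.$$
The second identity holds because $(z-\nu)^{-p}-(z'-\nu)^{-p}$ is nondecreasing in $\nu<z$.

Reparametrize the curve by
$$s=\tfrac12\big(\|M(z)\|_F^2/a^2+\|M(z)\|/b\big)\in[0,1].$$
Its increment over a dyadic interval of length $2^{-\ell}$ has Frobenius norm at most $a2^{(1-\ell)/2}$ and operator norm at most $b2^{1-\ell}$. Apply (1), with $t_\ell=\sqrt{t^2+\ell}$, to all these increments for all $\ell\ge0$. The total failure probability is at most $4\sum_\ell2^\ell e^{-t^2-\ell}\le Ce^{-t^2}$.

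Each dyadic point is reached from $s=0$ using at most one increment per level. Hence at every such point
$$|Q|\le C\sum_{\ell\ge0}\big(t_\ell\, a2^{-\ell/2}+t_\ell^2\,b2^{-\ell}\big)\le C(ta+t^2b).$$
Continuity finishes the proof. ∎

**Lemma 2.** Suppose $\mathbb E|x_k|^2=1$ for all $k$, and fix $L,\eta>0$. It is likely that, for all $z\ge\lambda_{\max}(B)+\eta$:

(a) if $\|R(z)\|_F\le L$, then $|Q(R(z))|\le C(tL+t^2/\eta)$;

(b) if $\|R(z)x\|\le L$, then $\|R(z)\|_F\le C(L+t/\eta)$.

*Proof.* The values of $z$ in (a) form a closed half-line, so Lemma 1 applies.

For (b), put $L'=2L+C_1t/\eta$ with $C_1$ large. If $\|R(\lambda_{\max}(B)+\eta)\|_F\le L'$, there is nothing to prove. Otherwise choose $z_1>\lambda_{\max}(B)+\eta$ with $\|R(z_1)\|_F=L'$. By (1) for $R(z_1)^2$, it is likely that
$$\|R(z_1)x\|^2\ge L'^2-C(tL'/\eta+t^2/\eta^2)\ge L'^2/2>L^2.$$
Since $\|R(z)x\|$ is nonincreasing, $\|R(z)x\|\le L$ forces $z>z_1$. Hence $\|R(z)\|_F\le L'$. ∎

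We apply these lemmas conditionally on a minor of $H$. Since they are uniform in $z$, the point $z$ may depend on all of $H$.

### Deterministic facts

Let $X'$ be obtained from a Hermitian matrix $X$ by deleting one row and the corresponding column. For $z>\lambda_{\max}(X)$ and $p\in\{1,2\}$, Cauchy interlacing gives
$$0\le\operatorname{tr}(z-X)^{-p}-\operatorname{tr}(z-X')^{-p}\le\|(z-X)^{-1}\|^p. \tag{2}$$

Let $H^{(k)}$ be $H$ with row and column $k$ deleted. Let $w_k$ be column $k$ of $H$ with entry $k$ deleted; it is independent of $H^{(k)}$. Put
$$G(z)=(z-H)^{-1},\qquad R_k(z)=(z-H^{(k)})^{-1},$$
$$F_k(z)=z-H_{kk}-w_k^*R_k(z)w_k,\qquad Z_k(z)=w_k^*R_k(z)w_k-\operatorname{tr}R_k(z).$$
The Schur complement formula says that $F_k=1/G_{kk}$. Subtracting the definitions for two indices gives
$$\lambda_k-\lambda_j=(F_j-F_k)+(W_{jj}-W_{kk})+(Z_j-Z_k)+(\operatorname{tr}R_j-\operatorname{tr}R_k). \tag{3}$$

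**Lemma 3.** Let $H\psi=\nu\psi$ with $\|\psi\|=1$, and let $\eta>0$. Suppose either that $\nu=\mu$ and $z=\mu+\eta$, or that $z=\nu+\mathrm i\eta$. Then for all $k$,
$$|\psi_k|^2|F_k(z)|\le\eta,\qquad |\psi_k|\,\|R_k(z)w_k\|\le1,\qquad |\operatorname{tr}G(z)-\operatorname{tr}R_k(z)|\le1/\eta .$$
In the first case, also $F_k(z)>0$.

*Proof.* In the first case $G\succ0$ and $G_{kk}\ge|\psi_k|^2/\eta$. In the second, $|\operatorname{Im}G_{kk}|\ge|\psi_k|^2/\eta$. This proves the claims about $F_k$.

Let $\psi'$ be $\psi$ without entry $k$. The eigenvector equation gives $\psi_kw_k=(\nu-H^{(k)})\psi'$. In both cases $\|R_k(z)(\nu-H^{(k)})\|\le1$, which gives the second inequality.

In the first case, the trace bound follows from (2). In the second, block inversion gives $\operatorname{tr}G-\operatorname{tr}R_k=(G^2)_{kk}/G_{kk}$, and $|(G^2)_{kk}|\le(G^*G)_{kk}=|\operatorname{Im}G_{kk}|/\eta$. ∎

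Finally, raising $\lambda_1$ cannot decrease $v_1$. If $h>0$ and $v^h$ is a unit leading eigenvector of $H_h=H+he_1e_1^*$, then
$$|v^h_1|\ge v_1. \tag{4}$$
To see this, add the inequalities $v^*Hv\ge (v^h)^*Hv^h$ and $(v^h)^*H_hv^h\ge v^*H_hv$.

## 4. Proof of Theorem 1

**Part (a).** Assume $\Delta_j>0$. Fix a deterministic $\alpha\in(0,1]$, and set $\eta=t\alpha$ and $z=\mu+\eta$. We show that on a likely event
$$|v_j|\ge\alpha\quad\Longrightarrow\quad\Delta_j\le C_*t/\alpha, \tag{5}$$
with all constants independent of $\alpha$.

By interlacing, $z\ge\lambda_{\max}(H^{(k)})+\eta$ for every $k$. Suppose $|v_j|\ge\alpha$. Lemma 3 gives $\|R_j(z)w_j\|\le1/\alpha$. On the likely event of Lemma 2(b), it follows that $\|R_j(z)\|_F\le C/\alpha$. Then (2) gives
$$\|R_1(z)\|_F^2\le\|G(z)\|_F^2\le\|R_j(z)\|_F^2+\eta^{-2}\le C/\alpha^2 .$$
Apply Lemma 2(a) to each of the two minors, with deterministic $L=C/\alpha$. On a likely event this gives
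$$|Z_1(z)|+|Z_j(z)|\le Ct/\alpha .$$
Lemma 3 also gives
$$F_j(z)\le t/\alpha,\qquad F_1(z)>0,\qquad |\operatorname{tr}R_j(z)-\operatorname{tr}R_1(z)|\le2/\eta\le2t/\alpha .$$
It is likely that $|W_{11}|+|W_{jj}|\le Ct$. Substituting these bounds into (3) with $k=1$ proves (5).

Now take $\alpha=2C_*t/\Delta_j$. If $\alpha>1$, then $|v_j|<\alpha$ trivially. Otherwise the conclusion of (5) is false, so $|v_j|<\alpha$ is likely. This proves (a).

**Upper bounds in (c).** We may assume $\sigma<\infty$. Part (a) gives $\|v_j\|_{L^q}\le C\sqrt q/\Delta_j$ for $q\ge2$. By the triangle inequality in $L^{q/2}$,
$$\|\sin\theta\|_{L^q}^2\le\sum_{j\ge2}\|v_j\|_{L^q}^2\le Cq\sigma^2 .$$
Take $q=2$ for the expectation. For the tail, use Markov's inequality with $q=2t^2$.

**Part (b).** Let $c_1$ be a small constant. If $t\sigma\ge c_1$, the claim follows from (a) and the likely bound $|W_{j1}|\le Ct$. Assume $t\sigma<c_1$. It is then likely that $\sin\theta\le Ct\sigma\le1/2$.

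We first separate $\mu$ from the spectrum of $H^{(1)}$. The matrix $H'=H-\frac\delta2e_1e_1^*$ has unperturbed gaps at least $\Delta_k/2$. By the tail bound in (c), it is likely that its unit leading eigenvector $v'$ has $|v_1'|^2\ge1/2$. Then
$$\mu\ge v'^*Hv'\ge\lambda_{\max}(H')+\delta/4\ge\lambda_{\max}(H^{(1)})+\delta/4 .$$
The eigenvector equation now gives $\|R_1(\mu)w_1\|=\tan\theta\le Ct\sigma$. Since $1/\delta\le\sigma$, Lemma 2(b) with $\eta=\delta/4$ shows that $\|R_1(\mu)\|_F\le Ct\sigma$ is likely.

Let $B$ be $H$ with rows and columns $1$ and $j$ deleted, and put $R=(\mu-B)^{-1}$. Let $x,y$ be columns $1,j$ of $H$ with entries $1,j$ deleted. (If $n=2$, all terms containing $R$ are zero.) By interlacing, $\mu\ge\lambda_{\max}(B)+\delta/4$ and $\|R\|_F\le Ct\sigma$. By Lemma 2(a), it is likely that
$$|x^*Rx-\operatorname{tr}R|+|y^*Ry-\operatorname{tr}R|+|y^*Rx|\le Ct^2\sigma\le Ct. \tag{6}$$
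It is also likely that $|W_{11}|+|W_{jj}|+|W_{j1}|\le Ct$.

Eliminating the other coordinates from $Hv=\mu v$ gives
$$a_1v_1=\bar b\,v_j,\qquad a_jv_j=b\,v_1,$$
where
$$a_1=\mu-H_{11}-x^*Rx,\qquad a_j=\mu-H_{jj}-y^*Ry,\qquad b=W_{j1}+y^*Rx.$$
We have $|b|\le Ct$, so the first equation gives $|a_1|\le Ct$. By (6), $|a_j-a_1-\Delta_j|\le Ct$, and hence $|a_j-\Delta_j|\le Ct$. The second equation gives
$$\Delta_jv_j-W_{j1}=(\Delta_j-a_j)v_j+b(v_1-1)+y^*Rx .$$
Both $|v_j|$ and $1-v_1$ are at most $\sin\theta\le Ct\sigma$. So each term has modulus at most $Ct^2\sigma$, which proves (b).

**Lower bound in (c).** Part (b) gives $\|\Delta_jv_j-W_{j1}\|_{L^2}\le C\sigma$, while $\|W_{j1}\|_{L^2}=1$. So there is a constant $\sigma_0>0$ such that $\sigma\le\sigma_0$ implies $\mathbb E|v_j|^2\ge1/(4\Delta_j^2)$ for all $j\ge2$. Summing gives $\mathbb E\sin^2\theta\ge\sigma^2/4$.

If $\sigma>\sigma_0$, raise $\lambda_1$ until $\sigma=\sigma_0$. By (4), the original matrix has $\mathbb E\sin^2\theta\ge\sigma_0^2/4$. ∎

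## 5. Proof of Theorem 2

We use Talagrand's comparison inequality (Vershynin, *High-Dimensional Probability*, 1st ed., Theorems 8.5.5 and 8.6.1). Let $(X_x)$ be a centered continuous process on a compact set $\Omega\subset\mathbb R^N$, with $\|X_x-X_y\|_{\psi_2}\le L\|x-y\|$. Then, with probability at least $1-2e^{-t^2}$,
$$\sup_{x,y\in\Omega}|X_x-X_y|\le CL\big(w(\Omega)+t\operatorname{diam}\Omega\big).$$
Here $w(\Omega)=\mathbb E\sup_{x\in\Omega}\langle g,x\rangle$ for a standard Gaussian vector $g$. The weighted estimate (7) below is in the spirit of Zhong's eigenvalue bound and of the work of Jirak and Wahl.

**Part (a).** Let $C_1$ be a large constant, and put
$$\tau=\sqrt r+t,\qquad D=\max(\Delta_{r+1},C_1t),\qquad J=\{k>r:\ k\ne j,\ \Delta_k\ge D\}.$$
If $D=\Delta_{r+1}$, no $k>r$ has $\Delta_k<D$. Otherwise the number of such $k$ is at most $DS_r\le cD^2\le C_1^2t^2$. So the principal submatrix $H_J$ arises from $H^{(j)}$ by deleting at most $C\tau^2$ indices.

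Let $\Gamma=\operatorname{diag}(\Delta_k)_{k\in J}$. Consider $X_x=x^*W_Jx$ on the ellipsoid $\Omega=\{\Gamma^{-1/2}y:\|y\|\le1\}\subset\mathbb C^J$. This set has radius at most $D^{-1/2}$, and $w(\Omega)\le\sqrt{2S_r}$. By independence,
$$\|X_x-X_y\|_{\psi_2}\le C\|xx^*-yy^*\|_F\le CD^{-1/2}\|x-y\|.$$
Thus, for $C_1$ large and $c$ small, it is likely that
$$\|\Gamma^{-1/2}W_J\Gamma^{-1/2}\|\le C\big(\sqrt{S_r/D}+t/D\big)\le\tfrac14,\qquad |W_{11}|\le D/4. \tag{7}$$
If $J$ is empty, terms involving $J$ are omitted.

Fix $\alpha\in(0,1]$, and put $\eta=\tau\alpha$ and $z_0=\lambda_{\max}(H^{(j)})+\eta$. Since $j\ne1$, we have $z_0\ge H_{11}$. By (7),
$$z_0-H_J\succeq\Gamma+W_{11}I-W_J\succeq\Gamma/2 .$$
Repeated use of (2) gives $\operatorname{tr}R_j(z_0)\le2S_r+C\tau^2/\eta$.

The positive matrix $R_j(z_0)$ is independent of $w_j$, and $\|R_j(z_0)\|_F^2\le\operatorname{tr}R_j(z_0)/\eta$. By (1), it is likely that
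$$w_j^*R_j(z_0)w_j\le C\big(\operatorname{tr}R_j(z_0)+t^2/\eta\big)\le C_2S_r+C\tau/\alpha .$$
Choose $c\le1/(2C_2)$, so that $C_2S_r\le\Delta_j/2$.

Suppose $|v_j|\ge\alpha$. The function $F_j$ is increasing on $[z_0,\infty)$, so Lemma 3 gives
$$\tau/\alpha\ge F_j(\mu+\eta)\ge F_j(z_0)\ge\Delta_j/2-|W_{11}|-|W_{jj}|-C\tau/\alpha .$$
Hence (5) holds on a likely event with $\tau$ in place of $t$. Taking $\alpha=2C_*\tau/\Delta_j$ finishes the proof as before.

**Part (b).** We have $S':=\sum_{k\ge3}\Delta_k^{-1}>\delta$. Choose $s\in(0,1]$ with $\delta<sS'\le2\delta$. For $k\ge3$, let $W_{2k}=W_{k2}=\pm\sqrt s$ with independent fair signs. Set all other entries to zero.

Since $sS'>\delta$, the equation
$$x+\delta=s\sum_{k\ge3}(x+\Delta_k)^{-1}$$
has a root $x>0$. The vector $y$ with $y_1=0$, $y_2=1$ and $y_k=W_{k2}/(x+\Delta_k)$ for $k\ge3$ satisfies $Hy=(\lambda_1+x)y$.

By interlacing, at most one eigenvalue of $H$ exceeds $\lambda_{\max}(H^{(2)})=\lambda_1$. So $y$ spans the leading eigenspace. Finally, $\|y\|^2\le1+sS'/\delta\le3$. ∎

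## 6. Proof of Theorem 3

It suffices to treat sequences with $\sigma^2\le s$ for a fixed $s\in(0,1)$. Indeed, for the terms with $\sigma^2>s$, raise $\lambda_1$ until $\sigma^2=s$. Then (4) gives $v_1^2\le1-s+o_P(1)$ for the original matrices, and $s$ can be taken arbitrarily close to $1$. We may also assume $n\ge3$: when $n=2$, we have $\sigma=1/\delta\to0$ and Theorem 1(c) applies.

Write $B=H^{(1)}$ and $R=R_1$, with indices $2,\dots,n$. Let $B_j$ be $B$ with index $j$ deleted, and let $T_j(z)=(z-B_j)^{-1}$. Let $y_j$ be column $j$ of $B$ without entry $j$. For $z>\lambda_{\max}(B)$, block inversion gives
$$\frac1{R_{jj}}=z-H_{jj}-y_j^*T_jy_j,\qquad (R^2)_{jj}=R_{jj}^2\big(1+\|T_jy_j\|^2\big). \tag{8}$$
With $T_j$ padded by zeros, it also gives $R-T_j=Re_je_j^*R/R_{jj}$. Therefore
$$\|R-T_j\|_F=R_{jj}\big(1+\|T_jy_j\|^2\big). \tag{9}$$

For a Hermitian matrix $X$ and $L>0$, let $z_L(X)>\lambda_{\max}(X)$ be the unique point where $\|(z-X)^{-1}\|_F=L$. Let $\omega_L(X)$ be the value at that point of the increasing function $z-\operatorname{tr}(z-X)^{-1}$. By (2),
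$$z_L(B)\ge z_L(B_j),\qquad \omega_L(B)\ge\omega_L(B_j)-L. \tag{10}$$

For fixed $L$, define
$$\xi_j=|W_{jj}|+\sup_{z\ge z_L(B_j)}|y_j^*T_j(z)y_j-\operatorname{tr}T_j(z)|,\qquad Y_j=1+\|T_j(z_L(B_j))y_j\|^2 .$$
Then $\mathbb E[Y_j\mid B_j]=1+L^2$. By Lemma 1, the fourth moments of $\xi_j$ and $Y_j$ are bounded in terms of $K$ and $L$. Since $\sum_{j\ge2}\Delta_j^{-4}\le\delta^{-2}\to0$, Markov's inequality gives
$$\max_{j\ge2}\,(\xi_j+Y_j)/\Delta_j\to0\quad\text{in probability}. \tag{11}$$

**Step 1: $\lambda_1-\omega_L(B)\to+\infty$ in probability for large fixed $L$.** Choose $L_0$ with $\kappa:=s(1+L_0^{-2})<1$, and put
$$p_*=\sup_{L>L_0,\ a>0}\ \limsup\ \mathbb P\big(\omega_L(B)\ge\lambda_1-a\big).$$
We show that $p_*\le\kappa p_*$.

Fix $L>L'>L_0$, $a>0$ and $0<\gamma<\frac12\min(1,L-L')$. Define the events
$$\mathcal F=\{\omega_L(B)\ge\lambda_1-a\},\qquad \mathcal F_j=\{\omega_{L'}(B_j)\ge\lambda_1-a\},$$
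$$\mathcal G=\{a+\xi_j+Y_j\le\gamma\Delta_j\ \text{for all }j\ge2\}.$$
By (11), $\mathbb P(\mathcal G)\to1$.

Work on $\mathcal F\cap\mathcal G$, at $z=z_L(B)$. By (8) and (2),
$$1/R_{jj}\ge\omega_L(B)-\lambda_j-\xi_j\ge(1-\gamma)\Delta_j .$$
By (9), $\|R-T_j\|_F\le R_{jj}Y_j\le2\gamma$. So $\|T_j(z)\|_F\ge L'$, which means $z_{L'}(B_j)\ge z$. Consequently
$$\omega_{L'}(B_j)\ge z-\operatorname{tr}T_j(z)\ge\omega_L(B),$$
and every $\mathcal F_j$ occurs. Summing the second identity in (8) therefore yields
$$L^2\,\mathbf 1_{\mathcal F\cap\mathcal G}\le(1-\gamma)^{-2}\sum_{j\ge2}\Delta_j^{-2}\,Y_j\mathbf 1_{\mathcal F_j}.$$
The event $\mathcal F_j$ depends only on $B_j$. Taking expectations and using (10), we get
$$\mathbb P(\mathcal F\cap\mathcal G)\le(1-\gamma)^{-2}\kappa\ \mathbb P\big(\omega_{L'}(B)\ge\lambda_1-a-L'\big).$$
Take the limit superior, let $\gamma\to0$, and take the supremum over $L$ and $a$. This gives $p_*\le\kappa p_*$, so $p_*=0$.

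**Step 2: $\mu$ separates from the spectrum of $B$.** Fix $L>L_0$ and put $z_0=z_L(B)$. On $[z_0,\infty)$, the function $F_1$ is increasing and concave, and it tends to $+\infty$. By (1) and Step 1,
$$F_1(z_0)=\omega_L(B)-\lambda_1+O_P(1)\to-\infty\quad\text{in probability},$$
while $F_1'(z_0)=1+\|R(z_0)w_1\|^2=O_P(1)$.

So, with probability tending to one, $F_1$ has a zero beyond $z_0$. This zero is an eigenvalue of $H$ above $\lambda_{\max}(B)$, so it equals $\mu$ by interlacing. Concavity gives $\mu-z_0\ge-F_1(z_0)/F_1'(z_0)$, which tends to infinity in probability. Choose a deterministic $\eta\to\infty$ with $\mathbb P(\mu\ge z_0+\eta)\to1$, and work on this event.

**Step 3: the overlap.** Evaluate all resolvents at $\mu$. Then $\|R\|_F\le L$ and $\|R\|\le1/\eta$. The equation $F_1(\mu)=0$ and Lemma 1 give $\mu-\operatorname{tr}R=\lambda_1+O_P(1)$.

By (8) and (2), $|1/R_{jj}-\Delta_j|\le\xi_j+O_P(1)$, where the last term does not depend on $j$. So (11) gives
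$$\max_{j\ge2}|\Delta_jR_{jj}-1|=o_P(1).$$
Put
$$\zeta_j=\sup_{z\ge z_L(B_j)+\eta}\Big|\|T_j(z)y_j\|^2-\|T_j(z)\|_F^2\Big| .$$
Lemma 1 with $p=2$ gives $\mathbb E\zeta_j\le CL/\eta$. Hence $\sum_j\Delta_j^{-2}\zeta_j=o_P(1)$. By (2),
$$\Big|\|T_jy_j\|^2-\|R\|_F^2\Big|\le\zeta_j+\eta^{-2}.$$
Summing the second identity in (8) now gives
$$\|R\|_F^2=\sigma^2\big(1+\|R\|_F^2\big)+o_P(1).$$
Lemma 1 with $p=2$ also gives $\|Rw_1\|^2=\|R\|_F^2+o_P(1)$. Therefore
$$v_1^2=\frac1{1+\|Rw_1\|^2}=\frac1{1+\|R\|_F^2}+o_P(1)=1-\sigma^2+o_P(1).\qquad∎$$

## 7. Proof of Theorem 4

Fix $k$ and $\eta>0$. We claim that, with probability at least $1-Cn^2e^{-t^2}$,
$$|Z_k(z)|\le C\big(t\|R_k(z)w_k\|+t^2/\eta\big)\qquad\text{whenever }\operatorname{Im}z=\eta. \tag{12}$$

Condition on $H^{(k)}$, and let $\nu_\ell$ be its eigenvalues. The curve $x\mapsto R_k(x+\mathrm i\eta)$ has Frobenius length at most
$$\sum_\ell\int_{\mathbb R}\frac{dx}{(x-\nu_\ell)^2+\eta^2}\le\frac{\pi n}\eta .$$
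So it has a $1/(n\eta)$-net with at most $4n^2$ points.

At each net point $R$, apply (1) to $R^*R$ and to $R$. The first application gives
$$\|Rw_k\|^2\ge\|R\|_F^2-C\big(t\|R\|_F/\eta+t^2/\eta^2\big),$$
and hence $\|R\|_F\le C(\|Rw_k\|+t/\eta)$. The second then gives (12) at that point.

It is likely that $\|w_k\|^2\le Cnt^2$. In that case, passing to the nearest net point changes each side of (12) by at most $Ct^2/\eta$. This proves the claim.

Now fix $j,k$ with $\lambda_j\ne\lambda_k$. Fix $\alpha\in(0,1]$ and set $\eta=t\alpha$. Work on the event where (12) holds for both indices and $|W_{jj}|+|W_{kk}|\le Ct$. Suppose some unit eigenvector $\psi$, with eigenvalue $\nu$, has $\min(|\psi_j|,|\psi_k|)\ge\alpha$.

At $z=\nu+\mathrm i\eta$, Lemma 3 and (12) bound every bracket on the right of (3) by $Ct/\alpha$. Thus $|\lambda_k-\lambda_j|\le C_*t/\alpha$. As in Section 4, the choice $\alpha=2C_*t/|\lambda_k-\lambda_j|$ excludes such an eigenvector. A union bound over all pairs, with $t^2=5\log n$, proves the first assertion.

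For the last assertion, put $\varepsilon_j=C^2\log n/(\lambda_k-\lambda_j)^2$. By the first assertion, every unit eigenvector satisfies
$$|\psi_k|^2|\psi_j|^2\le\varepsilon_j\big(|\psi_k|^2+|\psi_j|^2\big).$$
Sum over $j\ne k$ and over an orthonormal eigenbasis. For $c$ small, this gives
$$1-\sum_\psi|\psi_k|^4\le2\sum_{j\ne k}\varepsilon_j<\tfrac12 .$$
Since $\sum_\psi|\psi_k|^2=1$, some $\psi$ has $|\psi_k|^2>1/2$. ∎
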